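# A short proof of the Averkov–Schymura column bound for Δ-modular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averkov and Schymura bounded the number of distinct columns of a $\Delta$-modular integer matrix with $m$ rows by an explicit expression of order $m^4\Delta$, and by one of order $m^3\Delta$ when $\Delta$ is odd. We give a short proof of the second bound, with the same constants, for all $\Delta$ and all $m$. This implies both parts of their theorem. The proof uses the Sauer–Shelah lemma, the determinant of $J-I$, and an induction on the number of rows.

## 1. Introduction

An integer matrix with $m$ rows is *$\Delta$-modular* if the largest absolute value of its $m\times m$ minors is $\Delta\ge 1$. Let $h(\Delta,m)$ be the maximum number of pairwise distinct columns of such a matrix. Write

$$\Phi_k(m)=\sum_{i=0}^{k}\binom mi .$$

Heller [4] proved that $h(1,m)=m^2+m+1$. Lee, Paat, Stallknecht and Xu [6] proved that $h(\Delta,m)\le (m^2+m)\Delta^2+1$, and asked for a bound that is polynomial in $m$ and linear in $\Delta$. The main theorem of Averkov and Schymura [2, Theorem 1.2] provides one:

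- **(i)** If $m\ge5$, then $h(\Delta,m)\le m^2+m+1+2(\Delta-1)\,\Phi_4(m)$.
- **(ii)** If $m\ge4$ and $\Delta$ is odd, then $h(\Delta,m)\le m^2+m+1+2(\Delta-1)\,\Phi_3(m)$.

We prove the following statement. It contains (ii), and it implies (i) because $\Phi_3(m)\le\Phi_4(m)$.

> **Theorem.** For all positive integers $\Delta$ and $m$,
> $$h(\Delta,m)\le m^2+m+1+2(\Delta-1)\sum_{i=0}^{3}\binom mi .$$

### Previous proofs and the best known bounds

Averkov and Schymura split the columns into $\Delta$ residue classes and apply the Sauer–Shelah lemma to each class. They must then determine which translates of signed $4\times16$ and $5\times32$ matrices can have all minors in $[-1,1]$. This requires a long case analysis with dozens of explicit determinants [2, Section 4].

Pribytkova, Gribanov, Taletskii and Moiseev [9] proved that $h(\Delta,m)\le (m^2+m)\Delta+1$ for all sufficiently large $m$. They treat some residue classes by an analysis of shifted $3\times3$ minors, and cut the others into slices along a row. To bound the slices they invoke the exact column numbers of $2$-modular matrices [6, 7] and of $3$-modular matrices [8]. An earlier bound $O(m^3\Delta)$ is attributed in [5] to Pribytkova, Gribanov and Moiseev. We have not seen that proof, and compare only with [9].

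Kroeker and Lund [5] proved that $h(\Delta,m)\le(2\Delta-1)(m^2+m)+1$ for all $m$. They use Barthe's radial isotropy theorem to obtain an incidence inequality, and deduce a density bound for matroids with no long line minor. They then apply an arithmetic reduction and a transfer lemma from nonparallel to distinct columns.

### What is new

The contribution of this note is a simpler proof. For large $m$, the bounds of [5, 9] are stronger than ours.

Three ideas come from earlier work:

- The reduction to residue classes is due to Averkov and Schymura [2].
- Combining the Sauer–Shelah lemma with a forbidden determinant goes back to Bixby and Cunningham [3]; see also Anstee [1].
- Slicing along a row, and using that row to cancel the shift, appears in [9].

The new step is to apply the Sauer–Shelah lemma directly to the slices whose constant entry has absolute value at least $1/2$. For these, a single determinant suffices. At most one other slice remains, and induction takes care of it.

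This step occupies Section 3 and replaces the entire case analysis of [2]. It needs no results on $2$- or $3$-modular matrices, no matroid theory and no isotropic position. We also prove the classical ingredients, so the note assumes only basic facts about determinants and lattice indices.

## 2. Preliminaries

For $k,m\ge1$, Pascal's rule gives

$$\Phi_k(m)=\Phi_k(m-1)+\Phi_{k-1}(m-1). \tag{1}$$

Let $J$ be the all-ones matrix and $I$ the identity matrix, both of order $k+1$. The eigenvalues of $J-I$ are $k,-1,\dots,-1$, so

$$|\det(J-I)|=k. \tag{2}$$

**Sauer–Shelah lemma** [10, 12]. *Let $d,k\ge0$. If $F\subseteq\{0,1\}^d$ and $|F|>\Phi_k(d)$, then there are $k+1$ coordinates on which the vectors of $F$ show all $2^{k+1}$ patterns.*

*Proof.* Use induction on $d$. The cases $d=0$ and $k=0$ are trivial. Let $F_j=\{u:(u,j)\in F\}$ for $j=0,1$. Then $|F|=|F_0\cup F_1|+|F_0\cap F_1|$. By (1), either $|F_0\cup F_1|>\Phi_k(d-1)$ or $|F_0\cap F_1|>\Phi_{k-1}(d-1)$. In the first case, induction gives the $k+1$ coordinates. In the second it gives $k$ coordinates, to which we add the last one. ∎

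Call a real matrix **admissible** if

- its columns are pairwise distinct,
- any two of its columns differ by an integer vector, and
- all its minors, of every order, lie in $[-1,1]$.

In particular, the entries of each row lie in $[-1,1]$ and differ by integers. Admissibility is preserved by deleting columns and by deleting a constant row.

## 3. Counting the columns of an admissible matrix

**Lemma 1.** *Let $S$ be an admissible matrix with $m$ rows. Suppose that one row is constant, with value $a$, and that no row contains both $1$ and $-1$. If $k$ is a positive integer with $k|a|>1$, then $S$ has at most $\Phi_k(m-1)$ columns.*

*Proof.* Since no row contains both $1$ and $-1$, any two entries of a row differ by $0$ or $1$. From each of the other $m-1$ rows, subtract its smallest entry. These rows now form a $0/1$ matrix with distinct columns. As $a\ne0$, we have only subtracted multiples of the row $(a,\dots,a)$, so the minors that use this row are unchanged.

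Suppose there are more than $\Phi_k(m-1)$ columns. By the Sauer–Shelah lemma, the new matrix contains, up to the order of rows and columns, the submatrix

$$\begin{pmatrix} a & a\ \cdots\ a\\ \mathbf 0 & J-I\end{pmatrix},$$

where $J-I$ has order $k+1$. By (2), its determinant has absolute value $k|a|>1$, a contradiction. ∎

**Lemma 2.** *An admissible matrix with $m$ rows has at most $2\Phi_3(m)$ columns.*

*Proof.* Use induction on $m$. For $m=1$ there are at most three columns, and $2\Phi_3(1)=4$. Let $m\ge2$. Once a row is chosen, a *slice* is the submatrix of all columns that have a given value in that row.

*Case 1: some row has an entry of absolute value greater than $1/2$.* This entry lies in $[-1,1]$, so it is not congruent to $1/2$ modulo $1$. Hence the row avoids $\pm1/2$, and it takes at most one value in each of the intervals

$$[-1,-\tfrac12),\qquad(-\tfrac12,\tfrac12),\qquad(\tfrac12,1].$$

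The middle slice has at most $2\Phi_3(m-1)$ columns: delete the chosen row and use induction.

In an outer slice, with value $a$, no row contains both $1$ and $-1$, since that would give a $2\times2$ minor of absolute value $2|a|>1$. So Lemma 1 with $k=2$ shows that each outer slice has at most $\Phi_2(m-1)$ columns. By (1), the total is at most

$$2\Phi_3(m-1)+2\Phi_2(m-1)=2\Phi_3(m).$$

*Case 2: all entries lie in $[-1/2,1/2]$.* We may assume that there are at least two columns. Then some row is not constant, and its values must be $-1/2$ and $1/2$. Lemma 1 with $k=3$ applies to both slices. The total is at most $2\Phi_3(m-1)\le2\Phi_3(m)$. ∎

## 4. Proof of the theorem

The term $m^2+m+1$ comes from Heller's bound [4]. For completeness we recall the argument of Bixby and Cunningham [3]; see also [11, §21.3].

**Lemma 3 (Heller).** *An admissible integer matrix with $m$ rows has at most $m^2+m+1$ columns.*

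*Proof.* The entries lie in $\{0,\pm1\}$. Add the zero column if it is absent. If two columns are both nonzero throughout a set of rows, then on those rows they are equal or opposite, since otherwise some $2\times2$ minor is $\pm2$. In particular, each nonempty support belongs to at most two columns.

Suppose there are more than $\Phi_2(m)$ supports. The Sauer–Shelah lemma gives three rows on which four columns have the support patterns $111$, $011$, $101$ and $110$. Negate rows so that the first of these columns reads $(1,1,1)$. By the previous paragraph, the other three are then, up to sign, the columns of the $3\times3$ matrix $J-I$. By (2), they give a minor $\pm2$, a contradiction.

So there are at most $\Phi_2(m)$ supports, one of which is empty. The number of columns is therefore at most $2\Phi_2(m)-1=m^2+m+1$. ∎

*Proof of the Theorem.* Let $A\in\mathbb Z^{m\times n}$ be $\Delta$-modular with distinct columns. Choose an $m\times m$ submatrix $B$ with $|\det B|=\Delta$, and put $C=B^{-1}A$. The columns of $C$ are distinct and include the unit vectors $e_1,\dots,e_m$. Any $m$ columns of $C$ have determinant in $[-1,1]$.

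A minor of $C$ with row set $R$ equals, up to sign, the determinant of the corresponding full columns of $C$ together with the columns $e_i$ for $i\notin R$. Hence all minors of $C$ lie in $[-1,1]$.

The columns of $C$ belong to the lattice $B^{-1}\mathbb Z^m$, which is the union of $|\det B|=\Delta$ cosets of $\mathbb Z^m$. The columns in any one coset form an admissible matrix. Apply Lemma 3 to the coset $\mathbb Z^m$ and Lemma 2 to each of the other $\Delta-1$ cosets. This gives

$$n\le m^2+m+1+2(\Delta-1)\,\Phi_3(m). \qquad ∎$$

**Remark.** By Hadamard's inequality, the matrix with column set $\{\pm\frac12\}^4$ is admissible, as observed in [2]. A whole residue class can therefore show all patterns on four rows, which is why [2] obtains $\Phi_4$ when $\Delta$ is even. Case 2 of Lemma 2 avoids this obstruction by fixing a row before applying the Sauer–Shelah lemma.
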